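\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\Ca}{\pre{\omega}{2}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Decomposing finite level Borel functions]{On decomposing finite level Borel functions: a short proof}
\author{Claude}
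\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Motto Ros: for $1<n<\omega$, a function on an analytic space is continuous on each piece of a countable $\bD_n$ partition if and only if it preserves $\bS_n$ sets under preimages and has $\bS_n$ graph. Earlier proofs go through Solecki's dichotomy or the Shore--Slaman join theorem. Ours rests on an elementary construction along the binary tree, which also yields the dichotomy for all functions with analytic graph. We also derive Motto Ros's description of the inclusions among the finite level Borel classes.
\end{abstract}

\maketitle

\section{Introduction}

A function is \emph{$\omega$-decomposable} if its domain is the union of countably many sets on each of which it is continuous. Lusin asked whether all Borel functions have this property. There are counterexamples already in the first Baire class (see~\cite{cmps}), so one looks for conditions on preimages which force a decomposition, preferably into simple pieces.

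Write $f\in\D_n(X,Y)$ if $f\colon X\to Y$ pulls $\bS_n$ sets back to $\bS_n$ sets. Write $f\in\D^1_n(X,Y)$ if $X$ has a countable partition into $\bD_n$ sets on each of which $f$ is continuous. For $X$ analytic and $Y$ separable metrizable, Jayne and Rogers~\cite{jr} proved that $\D_2(X,Y)=\D^1_2(X,Y)$, and the same equality has been conjectured for every finite $n$. It holds for $n=3$ when $X$ is Polish~\cite{sem,dksz}, and Day and Marks have announced a proof of the conjecture under a determinacy hypothesis. Our subject is the following restricted form, in which $\widetilde Y$ is the completion of $Y$ under any compatible metric.

\begin{theorem}[Motto Ros {\cite[Theorem 5.10]{mr}}]\label{main}
Suppose that $X$ is analytic, $Y$ is separable metrizable and $1<n<\omega$. For $f\colon X\to Y$ the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $f\in\D^1_n(X,Y)$;
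\item $f\in\D_n(X,Y)$ and $\gr(f)\in\bD_n(X\times\widetilde Y)$;
\item $f\in\D_n(X,Y)$ and $\gr(f)\in\bS_n(X\times\widetilde Y)$.
\end{enumerate}
\end{theorem}

A variant is due independently to Pawlikowski and Sabok~\cite{ps}. The hard step is to show that a function in $\D_n(X,Y)$ is $\omega$-decomposable at all, and two routes to it are known.

The first, taken in~\cite{mr,ps}, passes through Solecki's dichotomy: a function which is not $\omega$-decomposable contains the Pawlikowski function. Solecki~\cite{sol} proved this for Baire class $1$ by methods of mathematical logic, and Zapletal~\cite{zap} extended it to Borel functions on the Baire space using Borel determinacy. The direct constructions of~\cite{sab,ps09} are indexed by infinitely branching trees. They obtain continuity from Hausdorff distance estimates which must be protected at every later step. Lutz~\cite{lutz} gave a short derivation of a weaker dichotomy on the Baire space, from Borel determinacy and the Posner--Robinson theorem. The second route~\cite{kih,gkn} gives more general results, but in the generality of Theorem~\ref{main} it needs Louveau's separation theorem and a Shore--Slaman join theorem for continuous degrees.

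We use none of these results. Instead we prove the following statement directly.

\begin{theorem}\label{key}
Let $X,Y$ be separable metrizable, and suppose that $f\colon X\to Y$ has analytic graph and is not $\omega$-decomposable. For any closed sets $C_0,C_1,\dotsc\subseteq\Ca$ there is a continuous $\varphi\colon\Ca\to X$ such that each $C_k$ is the preimage of an open set under $f\circ\varphi$.
\end{theorem}

Turning closed sets into open ones lowers finite Borel ranks by one, which a function in $\D_n$ cannot do. This settles the hard step.

To prove Theorem~\ref{key} we attach to each binary string a finite sequence of sets, subject to a single largeness condition which is additive in each term. Additivity gives all the separation that we need. The condition is also local, so the whole sequence can be confined to a small ball of $X$, and the continuity of $\varphi$ is then immediate.

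Section~\ref{secprel} fixes notation and records the remark on Borel ranks. In Section~\ref{secincl} the same remark gives the other principal result of~\cite{mr}, on inclusions among finite level classes. Section~\ref{secdec} contains the new argument: it proves Theorem~\ref{key} and, as a by-product, the full dichotomy. Section~\ref{secJR} completes the proof of Theorem~\ref{main}. It includes the case $n=2$, so that the Jayne--Rogers theorem is not assumed either.

\begin{remark}
Several ingredients are borrowed. Sets which are positive for the ideal of decomposability, each lying in the closure of the previous one, are used in~\cite{sab,ps09}, together with the additivity of closure. Lemma~\ref{cont} abstracts the argument of~\cite[Lemma 1]{kms}; compare the key lemma of~\cite{sab}. The true stages of Section~\ref{secdec} go back to Dekker~\cite{dek}, and Marks and Montalb\'an~\cite{mm} have announced higher level versions of the dichotomy proved by priority methods. Proposition~\ref{pieces} is proved as in~\cite{mr}, and Proposition~\ref{two} is a condensed form of the proof in~\cite{ms,kms}. Our contribution is the formulation by chains, the separation Lemma~\ref{sep}, and the resulting proof of Theorem~\ref{key}.
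\end{remark}

\section{Preliminaries and notation}\label{secprel}

\subsection{Spaces}
All spaces are metrizable. A space is \emph{analytic} if it is empty or a continuous image of $\pre{\omega}{\omega}$. For a finite binary string $t$, we write $|t|$ for its length and $N_t$ for the set of its extensions in $\Ca$. Two subsets of a metric space are \emph{apart} if their distance is positive; the empty set is apart from every set.

We use the following textbook facts~\cite{kec}. A Borel function from an analytic space to a separable space has analytic graph. An uncountable analytic space contains a copy of $\Ca$. For each $n\geq1$ some $\bP_n$ subset of $\Ca$ is not $\bS_n$. Finally, a continuous map from a subset of $X$ into a complete metric space extends continuously to a $G_\delta$ subset of $X$ (Kuratowski).

\subsection{Borel classes of functions}
For $1\leq n\leq m<\omega$, let $\Sigma_{m,n}(X,Y)$ consist of the functions under which every $\bS_n$ set has a $\bS_m$ preimage. Thus $\D_n=\Sigma_{n,n}$. The definition of $\D^1_\alpha$ makes sense for all countable $\alpha\geq1$. Taking complements and countable unions shows that $\Sigma_{m,n}\subseteq\Sigma_{m+1,n+1}$. A function which is in $\Sigma_{m,n}$ on each piece of a countable $\bD_m$ partition is in $\Sigma_{m,n}$.

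\subsection{Lowering Borel ranks}
The next observation is folklore.

\begin{lemma}\label{lower}
Let $k,n\geq1$ and $S\in\bS_{k+n}(\Ca)$. There is a countable family $\mathcal C\subseteq\bP_k(\Ca)$ with the following property. If $e\colon\Ca\to Y$ is any function and each member of $\mathcal C$ is the $e$-preimage of an open set, then $S$ is the $e$-preimage of a $\bS_n$ set.
\end{lemma}

\begin{proof}
If $n=1$, write $S$ as a countable union of $\bP_k$ sets and let these form $\mathcal C$. If $n>1$, write $S=\bigcup_i(\Ca\setminus S_i)$ with $S_i\in\bS_{k+n-1}$, and take the union of the families given inductively for the sets $S_i$.
\end{proof}

\section{Inclusions among finite level Borel classes}\label{secincl}

This section is not needed for Theorem~\ref{main}. Lemma~\ref{lower} takes the place of the countable powers and complete sets used in~\cite{mr}.

\begin{theorem}[Motto Ros {\cite[Theorem 3.13]{mr}}]
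Let $X,Y$ be uncountable analytic spaces and $1\leq n\leq m<\omega$. Let $m',n'$ range over integers with $1\leq n'\leq m'$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item Some $f\in\Sigma_{m,n}(X,Y)$ lies in no class $\Sigma_{m',n'}(X,Y)$ with $m'<m$ or $m'-n'<m-n$.
\item $\Sigma_{m,n}(X,Y)\subseteq\Sigma_{m',n'}(X,Y)$ if and only if $m\leq m'$ and $m-n\leq m'-n'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $m=1$ take a constant function. Let $m\geq2$ and $k=m-n$. Fix disjoint copies $K_0,K_1\subseteq X$ of $\Ca$, and view $\Ca$ as a subspace of $Y$. We make $f$ constant off $K_0\cup K_1$, so it is enough to ensure that $f\in\Sigma_{m,n}$ on each $K_i$.

On $K_0$, let $f$ take one value on a $\bP_{m-1}$ set which is not $\bS_{m-1}$, and another value on the rest. All preimages under $f\rs K_0$ are $\bD_m$, and all classes with $m'<m$ are excluded.

If $k=0$, let $f$ be constant on $K_1$; nothing remains to be excluded. Otherwise pick $S_j\in\bS_{k+j}(K_1)\setminus\bS_{k+j-1}(K_1)$ for each $j\geq1$. Let $C_0,C_1,\dotsc\in\bP_k(K_1)$ list all the sets which Lemma~\ref{lower} provides for the $S_j$. For $x\in K_1$ define $f(x)\in\Ca$ by $f(x)(i)=1\iff x\in C_i$. Then $f\rs K_1\in\Sigma_{k+1,1}\subseteq\Sigma_{m,n}$. Each $C_i$ is the preimage of an open set under $f\rs K_1$, so $S_{n'}$ is the preimage of a $\bS_{n'}$ set. This excludes all classes with $m'<k+n'$.

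(b) Necessity follows from (a). If both inequalities hold, then $n'\leq n+m'-m$ and $\Sigma_{m,n}\subseteq\Sigma_{m',\,n+m'-m}\subseteq\Sigma_{m',n'}$.
\end{proof}

\section{Functions which are not $\omega$-decomposable}\label{secdec}

Let $X\neq\emptyset$ and $Y$ be separable, with compatible metrics bounded by $1$, and let $f\colon X\to Y$ have analytic graph. Give $Z=\pre{\omega}{\omega}$ a complete metric. A continuous map of $Z$ onto $\gr(f)$ provides a continuous surjection $p\colon Z\to X$ such that $g=f\circ p$ is continuous. The $p$-preimages of open and closed sets are called \emph{$X$-open} and \emph{$X$-closed}.

\subsection{Small and large sets}
Call $B\subseteq Z$ \emph{small} if $f\rs p(B)$ is $\omega$-decomposable, and \emph{large} otherwise. Put
\[
B^*=\{z\in Z\mid B\cap W\text{ is large for every $X$-open }W\ni z\}.
\]
Because the small sets form a $\sigma$-ideal and $X$ is second countable, we have:
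\begin{enumerate}[label=(S\arabic*),leftmargin=3pc]
\item $B^*$ is $X$-closed, and $(B\cup B')^*=B^*\cup B'^*$;
\item $B\setminus B^*$ is small, and $B$ is large if and only if $B^*\neq\emptyset$;
\item $B^*\cap W\subseteq(B\cap W)^*$ for every $X$-open $W$.
\end{enumerate}

Fix a countable dense subset of $Y$. Let $\mathcal V$ be the countable family consisting of the open balls with center in this set and rational radius, together with their complements.

\begin{lemma}\label{cont}
Let $A\subseteq Z$. Suppose that to each $V\subseteq Y$ is assigned an $X$-closed set $F(V)$, and that $A\subseteq F(V)\cup F(Y\setminus V)$ for all $V$. Then $f\rs p(A')$ is continuous, where
\[
A'=A\setminus\bigcup\{g^{-1}(U)\cap F(V)\mid U,V\in\mathcal V\text{ are apart}\}.
\]
\end{lemma}

\begin{proof}
Given $z\in A'$ and a rational $r>0$, take concentric balls $O_1,O_2,O_3\in\mathcal V$ of radii $r,2r,3r$ with $g(z)\in O_1$. Since $O_1$ and $Y\setminus O_2$ are apart, $z$ belongs to the $X$-open set $W=Z\setminus F(Y\setminus O_2)$. Every $z'\in A'\cap W$ lies in $F(O_2)$. Since $Y\setminus O_3$ and $O_2$ are apart, it follows that $g(z')\in O_3$. So $g(z')$ is within $4r$ of $g(z)$.
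\end{proof}

\subsection{Chains}

\begin{definition}
The \emph{core} $[\beta]$ of a sequence $\beta=(B_0,\dots,B_l)$ of subsets of $Z$ is defined by
\[
[B_0]=B_0,\qquad [B_0,\dots,B_{j+1}]=[B_0,\dots,B_j]^*\cap B_{j+1}.
\]
We call $\beta$ a \emph{chain} if $[\beta]$ is large, and we call $B_l$ its \emph{top}. To \emph{shrink} a chain is to replace its terms by subsets so that the result is still a chain.
\end{definition}

One should think of the top as the set in which we are currently looking for a point. The earlier terms are sets to which we can retreat while moving arbitrarily little in $X$.

\begin{lemma}\label{basic}
Let $\beta=(B_0,\dots,B_l)$ be a chain.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $B_j=B'\cup B''$, and $\beta',\beta''$ arise by putting $B',B''$ in the $j$-th place, then $[\beta]=[\beta']\cup[\beta'']$.
\item For every $l'\in\omega$, the sequence $(B_{\min(j,l)})_{j\leq l'}$ is a chain. In particular, no term of $\beta$ is empty.
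\item For every $\varepsilon>0$, we can shrink $\beta$ so that $\diam B_l\leq\varepsilon$ and $\diam p(\bigcup_jB_j)\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (S1) by induction. For (b), note that initial segments of a chain are chains, by (S2). Repeating the top gives a sequence whose core contains $[\beta]^*\cap[\beta]$, and this set is large by (S2).

For (c), countable additivity gives an $X$-open $W$ and a set $N\subseteq Z$ such that $\diam p(W)\leq\varepsilon$, $\diam N\leq\varepsilon$, and $[\beta]\cap W\cap N$ is large. Intersect every term with $W$, and the top also with $N$. By (S3) and induction, the new core contains $[\beta]\cap W\cap N$.
\end{proof}

\begin{lemma}\label{sep}
The chains in a finite indexed family can be shrunk so that the $g$-image of each top is apart from the $g$-image of every other term, whether of the same chain or of another one.
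\end{lemma}

\begin{proof}
Apartness survives shrinking, so it suffices to treat the top $B$ of one chain $\beta$ and one other term $B'$. Let $\gamma$ be the chain to which $B'$ belongs, and let $\gamma_V$ be the result of replacing this term by $B'\cap g^{-1}(V)$. Define $X$-closed sets $F(V)$ as follows.
\begin{itemize}[leftmargin=2pc]
\item If $\gamma$ and $\beta$ have the same index, let $F(V)=[\gamma_V\text{ without its top}]^*$. Thus $[\gamma_V]=F(V)\cap B$.
\item Otherwise, let $F(V)=Z$ if $\gamma_V$ is a chain, and $F(V)=\emptyset$ if not.
\end{itemize}
In both cases $[\beta]\subseteq F(V)\cup F(Y\setminus V)$, by Lemma~\ref{basic}(a). Apply Lemma~\ref{cont} to $A=[\beta]$. As $A$ is large and $A'$ is small, there are $U,V\in\mathcal V$ which are apart and for which $[\beta]\cap g^{-1}(U)\cap F(V)$ is large.

Replace $B$ by $B\cap g^{-1}(U)$ and $B'$ by $B'\cap g^{-1}(V)$. The new core of $\beta$ contains the large set just found. In the second case $F(V)\neq\emptyset$, so $\gamma$ also remains a chain.
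\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{key}]
Say that $C_k$ \emph{dies} at the string $t$ if it misses $N_t$ but meets $N_s$ for all $s\subsetneq t$. Put
\[
h(t)=\min\bigl(\{|t|\}\cup\{k\mid C_k\text{ dies at }t\}\bigr).
\]
Along any $a\in\Ca$ each $C_k$ dies at most once, so $h(a\rs m)\to\infty$.

We construct chains $(B^t_0,\dots,B^t_{h(t)})$, with tops $T_t=B^t_{h(t)}$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.5pc]
\item $B^{t\cat i}_j\subseteq B^t_{\min(j,h(t))}$ for $i<2$ and $j\leq h(t\cat i)$;
\item $T_t$ and $p(\bigcup_jB^t_j)$ have diameter at most $2^{-|t|}$;
\item $g(T_t)$ is apart from $G_t=\bigcup\{g(B^u_j)\mid |u|=|t|,\ (u,j)\neq(t,h(t))\}$.
\end{enumerate}
Since $f$ is not $\omega$-decomposable, $(Z)$ is a chain, and we shrink it to start. To pass to the next level, use Lemma~\ref{basic}(b) to get (i), then Lemma~\ref{basic}(c) to get (ii), and then Lemma~\ref{sep} to get (iii).

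For $a\in\Ca$ and $m\in\omega$ put
\[
h_m(a)=\min_{i\geq m}h(a\rs i),\qquad A_m(a)=B^{a\rs m}_{h_m(a)}.
\]
We have $h_m(a)=\min(h_{m+1}(a),h(a\rs m))$, so (i) gives $A_{m+1}(a)\subseteq A_m(a)$. Call $m$ \emph{true} for $a$ if $h_m(a)=h(a\rs m)$. There are infinitely many such $m$, because any $i$ attaining one of the above minima is true. For true $m$ we have $A_m(a)=T_{a\rs m}$. By (ii) and completeness, $\bigcap_m\cl A_m(a)$ therefore consists of a single point $\zeta(a)$.

Let $\varphi=p\circ\zeta$. It maps $N_t$ into $\cl p(\bigcup_jB^t_j)$, so it is continuous by (ii).

Let $E_t=\{a\in N_t\mid |t|\text{ is true for }a\}$. The point $f(\varphi(a))=g(\zeta(a))$ lies in $\cl g(A_{|t|}(a))$. This set equals $\cl g(T_t)$ if $a\in E_t$, and is contained in $\cl G_t$ otherwise. Hence, by (iii),
\[
E_t=(f\circ\varphi)^{-1}(Y\setminus\cl G_t).
\]
It remains only to check that
\begin{equation}\label{eq}
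C_k=\bigcup\{E_t\mid h(t)>k\text{ and }N_t\cap C_k\neq\emptyset\}.
\end{equation}
If $a\in C_k$, take $t=a\rs m$ for a sufficiently large true $m$. Conversely, let $a\in E_t$ with $t$ as in~\eqref{eq}. Then $h(a\rs i)>k$ for all $i\geq|t|$, so $C_k$ never dies along $a$. As $C_k$ is closed, $a\in C_k$.
\end{proof}

Although we shall not need it, the dichotomy of Solecki, Zapletal, Pawlikowski and Sabok can be read off from this proof. The \emph{Pawlikowski function} $P\colon\pre{\omega}{(\omega+1)}\to\pre{\omega}{\omega}$ acts on each coordinate by $\omega\mapsto0$ and $i\mapsto i+1$, where $\omega+1$ has the order topology.

\begin{corollary}
If $f$ is as in Theorem~\ref{key}, there are topological embeddings $\varphi\colon\pre{\omega}{(\omega+1)}\to X$ and $\psi\colon\pre{\omega}{\omega}\to Y$ with $f\circ\varphi=\psi\circ P$.
\end{corollary}

\begin{proof}
Identify $\pre{\omega}{(\omega+1)}$ with the homeomorphic space $\Ca$, and run the construction for $C_k=\{x\mid x(k)=\omega\}$. Let $\tau$ be the topology generated by the sets $N_t$ and $C_k$. Then $P$ is a homeomorphism from $\tau$ onto $\pre{\omega}{\omega}$.

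By the definition of $h$,
\[
E_t=N_t\cap\bigcap\{C_k\mid k<h(t),\ N_t\cap C_k\neq\emptyset\}\in\tau.
\]
Since $\zeta(E_t)\subseteq\cl T_t$ and each point lies in $E_t$ for arbitrarily long $t$, the maps $\zeta$ and $f\circ\varphi=g\circ\zeta$ are $\tau$-continuous. Each $C_k$ and each $N_s=\bigcup_{t\supseteq s}E_t$ is the preimage of an open set under $f\circ\varphi$. So $f\circ\varphi$ is an embedding for $\tau$, and $\psi=f\circ\varphi\circ P^{-1}$ is an embedding. In particular $\varphi$ is injective, and it is an embedding by compactness.
\end{proof}

\section{The Jayne--Rogers theorem at finite levels}\label{secJR}

\begin{proposition}\label{dec}
If $X$ is analytic, $Y$ is separable and $1\leq n<\omega$, then every $f\in\D_n(X,Y)$ is $\omega$-decomposable.
\end{proposition}

\begin{proof}
Suppose that $f$ is not, and note that its graph is analytic. Pick $S\in\bS_{n+1}(\Ca)\setminus\bS_n(\Ca)$, and apply Theorem~\ref{key} to the closed sets which Lemma~\ref{lower} provides for $S$. We get a continuous $\varphi$ and a set $R\in\bS_n(Y)$ with $S=\varphi^{-1}(f^{-1}(R))$. But $f^{-1}(R)$ is $\bS_n$, and hence so is $S$, a contradiction.
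\end{proof}

The next statement is \cite[Theorem 5.3]{mr}, together with its easy half for $\alpha=2$. It needs no separability.

\begin{proposition}\label{pieces}
Let $f\colon X\to Y$ and $2\leq\alpha<\omega_1$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $f\in\D^1_\alpha(X,Y)$, then $\gr(f)\in\bD_\alpha(X\times\widetilde Y)$.
\item If $\alpha\geq3$, $f$ is $\omega$-decomposable and $\gr(f)\in\bS_\alpha(X\times\widetilde Y)$, then $f\in\D^1_\alpha(X,Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $X_i$ is a piece of the partition, then $\gr(f\rs X_i)$ is closed in $X_i\times\widetilde Y$. So both it and its complement in $X_i\times\widetilde Y$ are $\bS_\alpha$ in $X\times\widetilde Y$. Take unions over $i$.

(b) Extend the countably many continuous restrictions of $f$ to continuous maps $f_i\colon X_i\to\widetilde Y$ with $G_\delta$ domains. The sets $\{x\in X_i\mid(x,f_i(x))\in\gr(f)\}$ cover $X$, and $f$ is continuous on each of them. They are $\bS_\alpha$ in $X$ because $\alpha\geq3$. Write them as countable unions of $\bD_\alpha$ sets and disjointify.
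\end{proof}

Part (b) does not cover level $2$. There we prove the theorem of Jayne and Rogers itself.

\begin{proposition}\label{two}
If $X$ is analytic and $Y$ is separable, then $\D_2(X,Y)\subseteq\D^1_2(X,Y)$.
\end{proposition}

\begin{proof}
Let $f\in\D_2(X,Y)$, with $X\neq\emptyset$, and take $Z,p,g$ as in Section~\ref{secdec}. In this proof, $B\subseteq Z$ is \emph{small} if $p(B)$ is covered by countably many \emph{closed} sets on which $f$ is continuous. Properties (S1)--(S3) still hold, and Lemma~\ref{cont} does not mention the ideal. It suffices to show that $Z$ is small, so suppose that it is large. We need two facts.

\smallskip
(1) \emph{If $B$ is large and $M\subseteq Y$ is finite, there are $B'\subseteq B$ and $z\in B'^*$ with $g(z)\notin M\cup\cl g(B')$.}

Apply Lemma~\ref{cont} to $A=B^*$ and $F(V)=(B\cap g^{-1}(V))^*$. Any $z\in A\setminus A'$ with $g(z)\notin M$ will do, with $B'=B\cap g^{-1}(V)$ for a suitable $V$. If there is no such $z$, then $f$ is continuous on $p(A)\setminus f^{-1}(M)$. Since $p(A)$ is closed and $f\in\D_2$, this set is $F_\sigma$, as is each fiber of $f$. So $A$ is small, and by (S2) so is $B$, a contradiction.

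\smallskip
(2) \emph{If $z\in B^*$, then for every $y\in Y$, with at most one exception, there is $B'\subseteq B$ with $z\in B'^*$ and $y\notin\cl g(B')$.}

Indeed, given $y\neq y'$, split $B$ according to whether the value of $g$ is nearer to $y$ than to $y'$, and use (S1).

\smallskip
We now choose sets $B_t$ and points $z_t\in B_t^*$, for binary strings $t$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.5pc]
\item $B_{t\cat i}\subseteq B_t$ and $z_{t\cat0}=z_t$;
\item $p(B_t)$ and $B_{t\cat1}$ have diameter at most $2^{-|t|}$;
\item $g(z_t)\notin\cl g(B_u)$ whenever $|u|=|t|$.
\end{enumerate}
Fact (1) gives the root. On a new level, first obtain each $B_{t\cat0}$ by intersecting $B_t$ with an $X$-open neighborhood of $z_t$ whose $p$-image has diameter at most $2^{-|t|-1}$, using (S3). Then treat the strings $t\cat1$ one at a time. Let $M$ be the set of exceptional points, in the sense of (2), of the pairs $(B_u,z_u)$ already defined on this level. Apply (1) to $M$ and to a large subset of the current $B_{t\cat0}$ of diameter at most $2^{-|t|}$, obtaining $B_{t\cat1}$ and $z_{t\cat1}$. By (2), the earlier sets $B_u$ on this level can be reduced so that $z_u\in B_u^*$ still holds and $g(z_{t\cat1})\notin\cl g(B_u)$. The other instances of (iii) are inherited or given by (1).

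Let $Q\subseteq\Ca$ be the set of eventually zero sequences. For $a\in Q$, let $\zeta(a)$ be the eventual value of $z_{a\rs m}$. For $a\notin Q$, let $\zeta(a)$ be the unique point of $\bigcap_m\cl B_{a\rs m}$. The map $\varphi=p\circ\zeta$ sends $N_t$ into $\cl p(B_t)$, so it is continuous. The set
\[
H=\bigcap_m\bigcup_{|u|=m}\cl g(B_u)
\]
is closed, and $(f\circ\varphi)^{-1}(H)=\Ca\setminus Q$ by (iii). Since $f\in\D_2$, this makes $\Ca\setminus Q$ an $F_\sigma$ set, contrary to the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (a) holds, then $f\in\D_n$, since this is true on each piece of a countable $\bD_n$ partition. Proposition~\ref{pieces}(a) then gives (b). Clearly (b) implies (c). Finally, (c) implies (a) by Propositions~\ref{dec} and~\ref{pieces}(b) if $n\geq3$, and by Proposition~\ref{two} if $n=2$.
\end{proof}

\begin{thebibliography}{99}

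\bibitem{cmps} J.~Cicho\'n, M.~Morayne, J.~Pawlikowski and S.~Solecki, \emph{Decomposing Baire functions}, J. Symbolic Logic \textbf{56} (1991), 1273--1283.

\bibitem{dek} J.~C.~E.~Dekker, \emph{A theorem on hypersimple sets}, Proc. Amer. Math. Soc. \textbf{5} (1954), 791--796.

\bibitem{dksz} L.~Ding, T.~Kihara, B.~Semmes and J.~Zhao, \emph{Decomposing functions of Baire class $2$ on Polish spaces}, arXiv:1805.11796.

\bibitem{gkn} V.~Gregoriades, T.~Kihara and K.~M.~Ng, \emph{Turing degrees in Polish spaces and decomposability of Borel functions}, arXiv:1410.1052.

\bibitem{jr} J.~E.~Jayne and C.~A.~Rogers, \emph{First level Borel functions and isomorphisms}, J. Math. Pures Appl. \textbf{61} (1982), 177--205.

\bibitem{kms} M.~Ka\v cena, L.~Motto Ros and B.~Semmes, \emph{Some observations on `A new proof of a theorem of Jayne and Rogers'}, arXiv:1112.0350.

\bibitem{kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

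\bibitem{kih} T.~Kihara, \emph{Decomposing Borel functions using the Shore--Slaman join theorem}, arXiv:1304.0698.

\bibitem{lutz} P.~Lutz, \emph{The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent}, arXiv:2301.07259.

\bibitem{mm} A.~Marks (joint work with A.~Montalb\'an), \emph{A dichotomy for $\sigma$-Baire class $\alpha$ functions}, seminar slides, Caltech, December 2021.

\bibitem{mr} L.~Motto Ros, \emph{On the structure of finite level and $\omega$-decomposable Borel functions}, J. Symbolic Logic \textbf{78} (2013), 1257--1287.

\bibitem{ms} L.~Motto Ros and B.~Semmes, \emph{A new proof of a theorem of Jayne and Rogers}, Real Anal. Exchange \textbf{35} (2009/10), 195--204.

\bibitem{ps09} J.~Pawlikowski and M.~Sabok, \emph{The Solecki dichotomy for functions with analytic graphs}, arXiv:0908.1544.

\bibitem{ps} J.~Pawlikowski and M.~Sabok, \emph{Decomposing Borel functions and structure at finite levels of the Baire hierarchy}, Ann. Pure Appl. Logic \textbf{163} (2012), 1748--1764.

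\bibitem{sab} M.~Sabok, \emph{A dichotomy for Borel functions}, arXiv:0810.1391.

\bibitem{sem} B.~Semmes, \emph{A game for the Borel functions}, Ph.D. thesis, University of Amsterdam, 2009.

\bibitem{sol} S.~Solecki, \emph{Decomposing Borel sets and functions and the structure of Baire class $1$ functions}, J. Amer. Math. Soc. \textbf{11} (1998), 521--550.

\bibitem{zap} J.~Zapletal, \emph{Descriptive set theory and definable forcing}, Mem. Amer. Math. Soc. \textbf{167} (2004), no.~793.

\end{thebibliography}

\end{document}
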